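\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}[2]{\overline{\mathrm M}_{#1,#2}}
\newcommand{\Mg}[1]{\overline{\mathrm M}_{#1}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\pEff}{\overline{\mathrm{Eff}}}
\newcommand{\psEff}{\overline{\mathrm{Eff}}{}^{\,\mathrm{ps}}}
\newcommand{\nc}{\mathrm N}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\irr}{\mathrm{irr}}

\title{Extremal Effective Cycles on $\overline{\mathrm M}_{g,n}$ with Few Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that for $k\ge2$ the cone $\Eff^k(\M gn)$ of effective codimension $k$ cycles has infinitely many extremal rays if $g\ge3$ and $n\ge 2k-2$, and is not polyhedral if $g\ge1$ and $n\ge k+5$. We remove the dependence of $n$ on $k$. (1) For $g,n\ge2$, the cone has infinitely many extremal rays, and its closure is not polyhedral, in every codimension $2\le k\le\dim\M gn-2$. (2) The same holds on $\M g1$ for $g\ge5$ and $3\le k\le3g-4$, and on $\Mg g$ for $g\ge8$ and $4\le k\le 3g-6$. (3) For $g\ge11$ and every $n\ge0$, no effective cone of cycles of dimension and codimension at least two is polyhedral, except possibly the cone of surfaces on $\Mg g$.
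\end{abstract}

\maketitle

\section{Introduction}

Let $\Eff^k(\M gn)$ be the cone generated by the numerical classes of codimension $k$ subvarieties of the moduli space of stable curves over $\mathbb C$, and let $\pEff^k(\M gn)$ be its closure. A basic question is for which $(g,n,k)$ these cones are polyhedral. As Choi \cite{Cho26} points out, polyhedrality of $\Eff^k$ can fail in two logically independent strong senses: the cone can have infinitely many extremal rays, and its closure can be non-polyhedral. In the known results, the number of marked points grows with $k$. We show that two points suffice in every intermediate codimension, and that in almost every codimension none are needed.

\begin{thm}\label{thm:1}
\leavevmode
\begin{enumerate}
\item $\Eff^k(\M gn)$ has infinitely many extremal rays in each of the following cases:
\begin{itemize}
\item $n\ge2$, $g\ge2$ and $2\le k\le 3g-5+n$;
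\item $n=1$, $g\ge5$ and $3\le k\le 3g-4$;
\item $n=0$, $g\ge6$ and $5\le k\le 3g-6$, and also $k=4$ if $g\ge8$.
\end{itemize}
\item $\pEff^k(\M gn)$ is not polyhedral in each of the following cases:
\begin{itemize}
\item $n\ge2$, $g\ge2$ and $2\le k\le 3g-5+n$;
\item $n=1$, $g\ge5$ and $2\le k\le 3g-4$;
\item $n=0$, $g\ge6$ and $3\le k\le 3g-6$.
\end{itemize}
\end{enumerate}
\end{thm}

Codimension two on $\Mg g$ needs a different argument. It is the only place where we use the recent proof of Nagata's conjecture \cite{OAI26,Tev26,Eck26}.

\begin{thm}\label{thm:2}
$\Eff^2(\Mg g)$ is not polyhedral for $g\ge11$.
\end{thm}

Thus for $g\ge11$, $n\ge0$ and $2\le k\le\dim\M gn-2$, the cone $\Eff^k(\M gn)$ is not polyhedral, with the possible exception of surfaces on $\Mg g$. We do not settle that case. For $(n,k)=(1,2),(0,2),(0,3)$ we do not know whether $\Eff^k$ has infinitely many extremal rays. We prove nothing new about cones of curves or of divisors.

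For comparison, these are the closest earlier results.
\begin{itemize}
\item There are infinitely many extremal rays in $\Eff^1(\M1n)$ for $n\ge3$ \cite{CC14}, in $\Eff^2(\M2n)$ for $n\ge2$ \cite{CC15}, and in $\Eff^1(\M07)$ \cite{Bra26}.
\item Mullane \cite{Mul20} proved the same for $\Eff^k(\M gn)$ when $g=1$ and $n\ge k+2$, when $g\ge2$, $k\le g$ and $n\ge g+k$, and when $g\ge3$, $k=2$ and $n\ge g-1$.
\item $\pEff^1(\M gn)$ is not polyhedral for $g,n\ge2$ \cite{Mul21}. By forgetting points, this gives Theorem \ref{thm:1}(2) for $n\ge k+1$.
\item For $k\ge2$, Choi \cite[Theorem 1.1]{Cho26} obtained infinitely many extremal rays when $g\ge3$ and $n\ge2k-2$, and non-polyhedrality of $\Eff^k$ when $g\ge1$ and $n\ge k+5$.
\end{itemize}
Using \cite{Bra26} as input to Choi's method still requires $n$ to grow linearly with $k$. We know of no earlier non-polyhedrality result in intermediate codimension with $n\le1$.

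As in \cite{CC15,Bla22,Cho26}, we push the Chen--Coskun divisors on $\M13$ forward along clutching maps. The summands of the resulting cycle are confined to a boundary divisor by a variant of Choi's semigroup kappa divisor. There are three further ingredients.

First, we avoid proving that the pushforward is injective, which is the bottleneck identified in \cite{Cho26}. The self-intersection formula recovers the product of a class with the normal bundle. Together with positivity, this is enough (Proposition \ref{prop:transfer}).

Second, we reach cycles of dimension two with explicit nef classes of codimension two (Proposition \ref{prop:surfaces}). They are perturbations of the square of a nef divisor. The idea of perturbing the fiber class of a forgetful map comes from \cite{Voj89,Rab19,Mul21}.

Third, we replace the last marked point by a varying elliptic tail. For this we work modulo the cycles contracted in the moduli space of pseudostable curves \cite{HH09}, a contraction already applied to extremality in \cite{CC15}.

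Section \ref{sec:prelim} fixes notation, and Section \ref{sec:lemmas} introduces a strong form of extremality. Section \ref{sec:clutch} transfers it along clutching maps. Section \ref{sec:surf} treats surfaces, and Section \ref{sec:ext} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We write $\nc_d(X)$ for the real vector space of $d$-cycles modulo numerical equivalence. Intersection products are taken on the moduli stacks. Subvarieties are integral, and we use the same letter for a subvariety and its class. A subvariety is \textbf{extremal} if it spans an extremal ray of $\Eff_d$. A class of codimension $d$ is \textbf{nef} if it is nonnegative on $\Eff_d$. A cone is \textbf{polyhedral} if it is finitely generated. Such a cone is closed, and its faces, linear images and linear preimages are polyhedral.

A \textbf{tail} of a stable curve is a connected subcurve without markings that meets the rest of the curve in one node. The divisor of curves with a tail of genus $i$ is $\Delta_i=\Delta_{i,\emptyset}$, with class $\delta_i$. The classes $\lambda$ and $\psi_i$ are nef, and $\kappa=12\lambda-\delta+\sum\psi_i$ is ample \cite{Cor93}. Put
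\[ H=\kappa-\lambda,\qquad \mu=12\lambda-\delta_{\irr}. \]
We use the following standard formulas; see \cite{ACG11}. Under a separating clutching map, each of $\kappa,\lambda,H,\mu$ pulls back to the sum of the same classes on the factors. The normal bundle of a clutching map is minus the sum of the two $\psi$ classes at the node. If $\pi$ forgets the point $q$, then
\begin{equation}\label{eq:forget}
\kappa=\pi^*\kappa+\psi_q,\qquad H=\pi^*H+\psi_q,\qquad \mu=\pi^*\mu .
\end{equation}
On $\M11$ we have $H=\mu=0$, and $\psi=\lambda$ has degree $1/24$. On $\M12$ we have $H=\psi_1=\psi_2$ and $H^2=\lambda H=1/24$. On $\Mg2$ we have $\mu=2H=2\lambda+2\delta_1=\kappa+\delta_1$, and this class is nef.

\subsection{Intersection theory and positivity}
Intersecting with a nef divisor preserves pseudo-effectivity. The degree with respect to an ample class is the restriction to $\pEff_d$ of a norm \cite[Theorem 1.4]{FL17}.

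We often \textbf{split} a pseudo-effective class $\alpha$ according to a partition of the subvarieties into finitely many types. This means writing $\alpha$ as a limit of effective cycles, separating their components by type, and passing to a subsequence along which each part converges. Linear inequalities valid for one type hold for its part. A part supported on the image of a finite morphism is the pushforward of a pseudo-effective class.

\subsection{Elliptic tails}
Let $X$ be a space $\M gn$ with $(g,n)\ne(1,1),(2,0)$, or a product of two such spaces. On a product, $\kappa,H,\mu,\delta_1$ denote the sums of the classes on the factors. For $X=\M gn$ with $g\ge1$, put $X'=\M{g-1}{n+1}$ and
\[ \tau:\M11\times X'\to X,\qquad t(\alpha)=\tau_*(\M11\times\alpha). \]
On a product we use the same construction in either factor.

\begin{defn}
A \textbf{cylinder} is a class $t(V')$ with $V'\subseteq X'$ a subvariety. Let $K\subseteq\nc_d(X)$ be the span of the cylinders. We write $\alpha\equiv\beta$ if $\alpha-\beta\in K$, and $\psEff_d(X)$ for the image of $\pEff_d(X)$ in $\nc_d(X)/K$. A \textbf{ps-divisor} is a divisor class of degree zero on one-dimensional cylinders. A subvariety has \textbf{constant tails} if the elliptic tails of its general member, if any, do not vary in moduli.
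\end{defn}

The classes $H$, $\mu$, $\psi_i$ and all $\delta_{i,I}\neq\delta_1$ are ps-divisors. The coarse space of $\M11$ is $\mathbb P^1$, so for a ps-divisor $D$ the class $\tau^*D$ is pulled back from $X'$. Hence multiplication by $D$ respects $\equiv$. So do external products, and pushforwards along projections and separating clutching maps.

\begin{lem}\label{lem:nef}
The classes $H$ and $\mu$ are nef. If $D$ is a ps-divisor, then $cH\pm D$ is nef for $c\gg0$. There are $\epsilon,\epsilon'>0$ such that $H-\epsilon\kappa-\epsilon'\delta_1$ is nef.
\end{lem}

\begin{proof}
We may take $X=\M gn$. The flag locus is the image of $\M0{g+n}$ under attaching $g$ nodal elliptic tails. By \cite[Theorem 0.3]{GKM02}, a divisor is nef if it is nef on the flag locus and on all one-dimensional boundary strata. On the flag locus, and on the one-dimensional strata that are not cylinders, $\lambda=0$ and $-\delta_{\irr}$ is nef. So $H=\kappa$ is ample there and $\mu$ is nef. On one-dimensional cylinders, $H$, $\mu$ and $D$ vanish and $\delta_1$ is negative. The claims follow, with $\epsilon\ll\epsilon'\ll1$.
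\end{proof}

In particular, the nef ps-divisors span all ps-divisors. Also, any product of $d$ ps-divisors is bounded in absolute value on $\pEff_d$ by a multiple of $H^d$.

\begin{lem}\label{lem:tails}
Let $V\subseteq X$ be a subvariety of dimension $d$, and let $\alpha\in\pEff_d(X)$.
\begin{enumerate}
\item $V=bV^\circ+\zeta$, where $b\ge0$, the subvariety $V^\circ$ has constant tails, and $\zeta$ is a nonnegative combination of cylinders.
\item If $V$ has constant tails, then $H^dV\ge\epsilon\kappa^dV$, with $\epsilon>0$ independent of $V$. If $X$ is a product, then moreover $H_1^aH_2^{d-a}V\ge\epsilon\kappa_1^a\kappa_2^{d-a}V$ for all $a$, where the subscripts indicate the factors.
\item $\alpha\equiv0$ if and only if $H^d\alpha=0$. If so, and $\alpha$ is effective, it is a nonnegative combination of cylinders. If so, and $X=\M gn$ with $g\ge1$, then $\alpha=t(\alpha')$ with $\alpha'$ pseudo-effective.
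\end{enumerate}
\end{lem}

\begin{proof}
Suppose the general member of $V$ has $s$ elliptic tails. Then $V$ is the image of some $V'\subseteq(\M11)^s\times X''$ whose projection to $X''$ is not contained in the support of $\delta_1$. Here $X''$ is one of finitely many spaces of the allowed form.

An effective class on $\mathbb P^1\times T$ equals $\mathbb P^1\times\beta_1+\pt\times\beta_0$, where $\beta_1$ is its general fiber over $\mathbb P^1$ and $\beta_0$ is its pushforward to $T$. Applying this $s$ times gives (1). For (2), we have $V'\subseteq\pt\times X''$, and we use Lemma \ref{lem:nef} on $X''$ to replace the factors $H$ by multiples of $\kappa$, one at a time.

For (3), $H^d$ vanishes on $K$. Conversely, by (1), (2) and splitting, $\alpha=\alpha^\circ+\zeta$, where $\alpha^\circ$ is pseudo-effective with $H^d\alpha^\circ\ge\epsilon\kappa^d\alpha^\circ$, and $\zeta$ is a limit of nonnegative combinations of cylinders. No limit is needed if $\alpha$ is effective. If $H^d\alpha=0$, then $\alpha^\circ=0$. Finally, $t(\pEff_{d-1}(X'))$ is closed because $\kappa^d\,t(\alpha')=\frac d{24}\kappa^{d-1}\alpha'$.
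\end{proof}

\section{Lemmas on extremality of effective cycles}\label{sec:lemmas}

Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ have the same degree against every product of ps-divisors. This is implied by $\alpha\equiv\beta$.

\begin{defn}\label{defn:strong}
Let $Z\subseteq X$ be a subvariety of dimension $d$ with $H^dZ>0$. A pseudo-effective class $\alpha$ is a \textbf{summand} of $Z$ if $\alpha+\beta\equiv c_0Z$ for some pseudo-effective $\beta$ and some $c_0>0$. We call $Z$ \textbf{strongly extremal} if every summand $\alpha$ satisfies the following, with $c=H^d\alpha/H^dZ$:
\begin{enumerate}
\item[(a)] $\alpha\sim cZ$;
\item[(b)] if $\alpha$ is effective, then $\alpha-cZ$ is a nonnegative combination of cylinders.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:tails}(1), it suffices to check (b) for subvarieties with constant tails. Points and $X$ itself are strongly extremal. The next lemma is the reason for the definition: it removes a marked point.

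\begin{lem}\label{lem:elliptic}
Strongly extremal subvarieties are extremal. Moreover, let $X=\M gn$ and $X'=\M{g-1}{n+1}$, with $g\ge2$ and $(g,n)\ne(2,0)$.
\begin{enumerate}
\item If $t(\alpha)=0$, then $\alpha\equiv0$.
\item If $Z\subseteq X'$ is strongly extremal, then $t(Z)$ is extremal.
\item If $\psEff_d(X')$ is not polyhedral, then neither is $\pEff_{d+1}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be strongly extremal and $Z=\sum\alpha_i$ with each $\alpha_i$ effective. Write $\alpha_i=c_iZ+\zeta_i$ as in (b). Then $\sum c_i=1$, so $\sum\zeta_i=0$, and each $\zeta_i$ vanishes because it is effective. So $Z$ is extremal.

(1) The fiber product of $\tau$ with itself consists of the diagonal and of the locus with two distinguished elliptic tails. By the excess intersection formula \cite[Appendix A]{GP03},
\[ \tau^*t(\alpha)=-(\psi+\psi')\cdot(\M11\times\alpha)+\zeta . \]
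Here $\psi,\psi'$ are the classes at the node. The class $\zeta$ comes from the second locus, and it is a linear combination of cylinders whose varying tail lies in the factor $X'$. Pushing forward to $X'$ gives $\pr_{X'*}\tau^*t(\alpha)\equiv-\alpha/24$.

(2) Write $t(Z)$ as a sum of effective classes. Each has $H$-degree zero, so by Lemma \ref{lem:tails}(3) the sum is $\sum t(\alpha_i)$ with $\alpha_i$ effective. By (1), $Z\equiv\sum\alpha_i$. Hence $\alpha_i=c_iZ+\zeta_i$ with $\zeta_i$ effective and $\sum c_i=1$. Then $\sum t(\zeta_i)=0$, so $t(\alpha_i)=c_i\,t(Z)$.

(3) If $t(\beta)$ is pseudo-effective, then $t(\beta)=t(\alpha')$ with $\alpha'$ pseudo-effective, and $\beta\equiv\alpha'$ by (1). So $\psEff_d(X')$ is the image modulo $K$ of $t^{-1}(\pEff_{d+1}(X))$.
\end{proof}

We also need to add marked points.

\begin{lem}\label{lem:points}
Let $g,n\ge1$.
\begin{enumerate}
\item If $\pEff_d(\M gn)$ is not polyhedral, then neither is $\pEff_d(\M g{n+1})$ nor $\pEff_{d+1}(\M g{n+1})$.
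\item Let $Z\subseteq\M gn$ be extremal, and let $\iota:\M gn\times\M0{l+1}\to\M g{n+l-1}$ be the clutching map at the first marking. If $l\ge3$, then $\iota(Z\times\M0{l+1})$ is extremal. If $l\ge2$ and $\psi_1Z\ne0$, then $\iota(Z\times\pt)$ is extremal. Both constructions take distinct rays to distinct rays.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The forgetful map $\pi$ has a section, so $\pi_*$ maps $\pEff_d$ onto $\pEff_d$. Also $\pi$ is flat and $\pi_*(\psi_{n+1}\pi^*\alpha)=(2g-2+n)\alpha$. So $\pi^*\alpha$ is pseudo-effective if and only if $\alpha$ is.

(2) The first assertion is \cite[Lemma 4.4]{Bla22}; see also \cite[Lemmas 3.4 and 6.1]{Cho26}. The last follows from the injectivity of $\iota_*$ \cite[Proposition 4.2]{Bla22}.

For the second, let $S$ be the set of $l$ new markings. Let $V$ be a component of an effective cycle numerically equivalent to $\iota(Z\times\pt)$. For distinct $a,b\in S$, let $\pi_a$ forget $S\setminus\{a\}$ and let $\pi_{ab}$ forget $S\setminus\{a,b\}$. The nef classes $\kappa-\pi_a^*\kappa$ and $\pi_{ab}^*\psi_a$ have zero product with $\iota(Z\times\pt)$, hence with $V$. The first vanishing shows $\pi_{a*}V\ne0$, so $\pi_{a*}V$ is a positive multiple of $Z$. Thus $\pi_a^*\psi_a\cdot V$ is pseudo-effective and nonzero. Since
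\[ \pi_{ab}^*\psi_a=\pi_a^*\psi_a+\pi_{ab}^*\delta_{0,\{a,b\}}, \]
the second vanishing forces $V\subseteq\Delta_{0,S_b}$ for some $\{a,b\}\subseteq S_b\subseteq S$. For fixed $a$, the sets $S_b$ meet and are therefore nested. So $V\subseteq\Delta_{0,S}$. On $\Delta_{0,S}$, the class $\kappa-\pi_a^*\kappa$ is the pullback of the ample class $\kappa$ of $\M0{l+1}$. Hence $V=\iota(\pi_a(V)\times\pt)$, which is proportional to $\iota(Z\times\pt)$.
\end{proof}

\section{Pushforwards along clutching maps}\label{sec:clutch}

In this section $X=\M gn$, with $n\ge1$ and $g=h+m$, where $1\le h<m$. Put
\[ M=\M h{n+1},\qquad N=\M m1,\qquad \iota:W=M\times N\to X, \]
where $\iota$ glues the marking $q$ of $M$ to the marking $q'$ of $N$. Since $2m>g$, a curve has at most one tail of genus $m$. So $\iota$ is an embedding onto $\Delta_m$, with normal class $-\theta$, where $\theta=\psi_q+\psi_{q'}$.

Let $L=H+\delta_m$. This is a semigroup kappa divisor \cite[Proposition 4.1]{Cho26} minus $\lambda$. We have
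\[ \iota^*L=L_M+L_N,\qquad L_M=H_M-\psi_q,\qquad L_N=H_N-\psi_{q'} . \]
By \eqref{eq:forget}, $L_M$ and $L_N$ are the pullbacks of $H$ under forgetting $q$ and $q'$, so they are nef. For a class $\gamma$ on $W$ and a product $u$ of ps-divisors on $N$, put $\gamma/u=\pr_{M*}(u\gamma)$.

Call a homogeneous polynomial $\nu$ of degree $d$ in the ps-divisors of $X$ \textbf{confining} if it is nef and $\nu V\ge\frac12H^dV$ for all $d$-dimensional subvarieties $V\not\subseteq W$.

\begin{lem}\label{lem:confine}
\leavevmode
\begin{enumerate}
\item $\iota^*$ respects $\equiv$, and this also holds for $h=0$ and $m,n\ge2$. In particular, $\iota_*\gamma\equiv\iota_*\gamma'$ implies $\theta\gamma\equiv\theta\gamma'$.
\item $L^d$ is confining.
\item Let $\nu$ be confining, $\alpha$ pseudo-effective and $\nu\alpha=0$. Then $\alpha\equiv\iota_*\gamma$ with $\gamma$ pseudo-effective. If $\alpha$ is a subvariety with constant tails, it lies in $W$.
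\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V$ be a $d$-dimensional subvariety with $H^dV=0$. Such classes span $K$. If $V\subseteq W$, then $V\equiv0$ on $W$ by Lemma \ref{lem:tails}(3), so $\iota^*V=-\theta V\equiv0$. Otherwise $\iota^*V$ is effective, of $H$-degree $H^{d-1}\delta_mV=0$, so again $\iota^*V\equiv0$.

(2) The class $L$ is nef on $W$, and is at least $H$ on curves not in $W$. So it is nef. Now use $L^d-H^d=\delta_m\sum_iL^iH^{d-1-i}$.

(3) Split $\alpha=\alpha_0+\iota_*\gamma$ according to containment in $W$. Then $\frac12H^d\alpha_0\le\nu\alpha_0=0$, so $\alpha_0\equiv0$. The last assertion follows from Lemma \ref{lem:tails}(2).
\end{proof}

A subvariety $Y\subseteq N$ of dimension $y\ge1$ is \textbf{vertical} if its image in $\Mg m$ has dimension less than $y$. Then $L_N^yY=0$, and so
\begin{equation}\label{eq:vertical}
L^{e+y}\,\iota_*(B\times Y)=0\qquad\text{for all }B\in\nc_e(M).
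\end{equation}
We will use the identity
\begin{equation}\label{eq:expand}
H_N^y=L_N^y+\psi_{q'}\sum_{i=0}^{y-1}L_N^iH_N^{y-1-i}.
\end{equation}
It shows that $\psi_{q'}H^{y-1}Y>0$ whenever $Y$ is vertical and $H^yY>0$.

\begin{prop}\label{prop:section}
Let $Y$ be vertical with $H^yY>0$. Then $B\mapsto\iota_*(B\times Y)$ induces an injection $\nc_e(M)/K\to\nc_{e+y}(X)/K$. The preimage of $\psEff_{e+y}(X)$ is $\psEff_e(M)$.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:slant}
\bigl(\theta\,(B\times Y)\bigr)/H_N^{y-1}=(\psi_{q'}H^{y-1}Y)\,B .
\end{equation}
With Lemma \ref{lem:confine}(1), this gives injectivity. Suppose $\iota_*(B\times Y)$ is pseudo-effective modulo $K$. By \eqref{eq:vertical} and Lemma \ref{lem:confine}, $\theta(B\times Y)\equiv\theta\gamma$ with $\gamma$ pseudo-effective. Since $\theta$ is nef, \eqref{eq:slant} shows that $B$ is pseudo-effective modulo $K$. The converse is clear.
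\end{proof}

The next lemma replaces injectivity of $\iota_*$ by an inequality.

\begin{lem}\label{lem:criterion}
Let $B\subseteq M$ and $Y\subseteq N$ be strongly extremal, of dimensions $e\ge1$ and $y\ge0$, with $\psi_qH^{e-1}B>0$. Put $Z=B\times Y$ and $d=e+y$. Assume:
\begin{enumerate}
\item some confining class vanishes on $\iota_*Z$;
\item if $\gamma$ is pseudo-effective and $\iota_*\gamma\equiv\iota_*Z$, then $\gamma/H_N^y\equiv(H^yY)B+\rho$ with $\rho$ pseudo-effective.
\end{enumerate}
Then $\iota(Z)$ is strongly extremal.
\end{lem}

\begin{proof}
By Lemma \ref{lem:confine}(3), it suffices to consider summands $\iota_*\alpha$, where $\alpha,\beta$ are pseudo-effective on $W$ and $\gamma=\alpha+\beta$ satisfies $\iota_*\gamma\equiv\iota_*Z$. We have
\[ \sum_a\binom da H_M^aH_N^{d-a}\gamma=H^dZ=\binom de(H^eB)(H^yY). \]
All terms on the left are nonnegative. By (2), the term $a=e$ alone is at least the right side. Hence $\rho\equiv0$ and
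\begin{equation}\label{eq:pure}
H_M^aH_N^{d-a}\gamma=0\qquad(a\ne e).
\end{equation}
Multiply $\theta\gamma\equiv\theta Z$ by $H_M^{e-1}$ and push forward to $N$. The terms with $\psi_{q'}$ vanish modulo $K$, by \eqref{eq:pure} and Lemma \ref{lem:tails}(3). Thus
\begin{equation}\label{eq:marginals}
\gamma/H_N^y\equiv(H^yY)\,B,\qquad \pr_{N*}(\psi_qH_M^{e-1}\gamma)\equiv(\psi_qH^{e-1}B)\,Y .
\end{equation}

We check (a). Let $u$ be a product of $y$ nef ps-divisors on $N$. By Lemma \ref{lem:nef}, $CH_N^y-u$ is a sum of products of nef divisors for some $C>0$. So $\alpha/u$ is a summand of $B$, and $\alpha/u\sim c_uB$ for some $c_u$. Likewise $\pr_{N*}(\psi_qH_M^{e-1}\alpha)\sim cY$ for some $c$. Computing $\psi_qH_M^{e-1}u\,\alpha$ in both ways gives $c_u(\psi_qH^{e-1}B)=c\,(uY)$. Products of ps-divisors of the other bidegrees vanish on $\alpha$ by \eqref{eq:pure}. So $\alpha\sim c'Z$ on $W$ for some $c'$, and hence on $X$.

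For (b), let $\alpha$ be a positive multiple of a subvariety $V$ with constant tails. By \eqref{eq:pure} and Lemma \ref{lem:tails}(2), $\kappa_M^a\kappa_N^{d-a}V=0$ for $a\ne e$. So the projections $V'\subseteq M$ and $V''\subseteq N$ of $V$ have dimensions $e$ and $y$, and $V=V'\times V''$. Both have positive $H$-degree. By \eqref{eq:marginals}, $V'$ is a summand of $B$. In particular $\psi_qH^{e-1}V'>0$, so $V''$ is a summand of $Y$. Now apply (b) to $V'$ and $V''$ and take the product.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $B\subseteq M$ be strongly extremal of dimension $e\ge1$, with $\psi_qH^{e-1}B>0$. If $M\ne\M12$, assume also that $\delta_{1,\{q\}}H^{e-1}B\ne0$. Then $\iota(B\times Y)$ is strongly extremal for every vertical strongly extremal $Y\subseteq N$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:criterion}. Condition (1) is \eqref{eq:vertical}. Let $\gamma$ be as in (2), so that $\theta\gamma\equiv\theta Z$, and put $\sigma=\psi_q\cdot(\gamma/H_N^{y-1})\in\pEff_e(M)$.

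\textbf{Step 1.} We show $\sigma\equiv0$. If $M=\M12$, then $H_M=\psi_q=\iota^*\psi_1$, so
\[ H^e\sigma\le\psi_1^{e+1}H^{y-1}\iota_*\gamma=\psi_1^{e+1}H^{y-1}\iota_*Z=0 . \]
Otherwise, consider $\Delta_{m+1}=M'\times N'$, where $M'=\M{h-1}{n+1}$ and $N'=\M{m+1}1$. Let $\eta$ be the pushforward to $X$ of $(H_{M'}+\psi_{N'})^{e-1}\psi_{N'}$. The divisors $\Delta_{m+1}$ and $W$ meet transversally along
\[ M'\times\M12\times N=\Delta_{1,\{q\}}\times N . \]
On $\M12$ both $\psi$ classes equal $H$. Therefore $\iota^*\eta=\delta_{1,\{q\}}H_M^{e-1}\psi_q$. By Lemma \ref{lem:confine}(1) for $\Delta_{m+1}$, the class $\eta H^{y-1}$ vanishes on $K$. Since $\dim B=e$, we get
\begin{equation}\label{eq:eta}
\delta_{1,\{q\}}H_M^{e-1}\psi_q\,(H_M+H_N)^{y-1}\gamma=\eta H^{y-1}\iota_*Z=0 .
\end{equation}
For $a>e$ we have
\[ 0\le\psi_qH_M^aH_N^{d-1-a}\gamma\le\theta H_M^aH_N^{d-1-a}\gamma=\theta H_M^aH_N^{d-1-a}Z=0 . \]
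As $cH_M\pm\delta_{1,\{q\}}$ is nef for large $c$, only the term $H_N^{y-1}$ of $(H_M+H_N)^{y-1}$ can contribute to \eqref{eq:eta}. Hence $\delta_{1,\{q\}}H^{e-1}\sigma=0$.

On the other hand, \eqref{eq:slant} gives $\sigma+\gamma/(\psi_{q'}H_N^{y-1})\equiv(\psi_{q'}H^{y-1}Y)B$. So $\sigma$ is a summand of $B$, and $\sigma\sim cB$. The hypothesis on $B$ forces $c=0$. Thus $H^e\sigma=0$, as required.

\textbf{Step 2.} Let $u=L_N^iH_N^{y-1-i}$. The class $\psi_q(\gamma/u)$ is pseudo-effective, of $H$-degree at most that of $\sigma$, so it vanishes modulo $K$. Then $\theta\gamma\equiv\theta Z$ gives $\gamma/(\psi_{q'}u)\equiv(\psi_{q'}uY)B$. Summing over $i$ and using \eqref{eq:expand} with $L_N^yY=0$, we obtain
\[ \gamma/H_N^y\equiv(H^yY)B+\gamma/L_N^y . \]
The last term is pseudo-effective, so condition (2) holds.
\end{proof}

\begin{lem}\label{lem:Y}
For $m\ge2$ and $1\le y\le3m-2$, there is a vertical strongly extremal subvariety of $\M m1$ of dimension $y$.
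\end{lem}

\begin{proof}
For $y=3m-2$ take $\M m1$. Suppose next that $m=2$, and let $\pi:\M21\to\Mg2$. The space $\nc^1(\M21)$ has basis $\psi,\delta_{\irr},\delta_1$, and the ps-divisors are spanned by $\psi$ and $\mu$.
\begin{itemize}
\item For $y=1$, take a general fiber $F$ of $\pi$. A summand has $\mu$-degree zero, which gives (a). If it is effective, its pushforward to $\Mg2$ is $b\,\pi_*T$, where $T$ is a cylinder and $b\ge0$ because $\lambda$ is nef. So it equals $cF+bT$, and $c\ge0$ because $\psi$ is nef.
\item For $y=2$, take $Y=\pt\times\M12\subset\Delta_1$. A summand $\alpha$ has $\mu H\alpha=0$, so $\mu^2\alpha=\mu\psi\alpha=0$, which gives (a). A surface $V\not\subseteq\Delta_1$ has $\mu HV\ge\pi^*\kappa\cdot HV\ge\epsilon\,\pi^*\kappa\cdot\kappa V>0$, so it is not a summand. A surface in $\Delta_1=\M11\times\M12$ is a nonnegative combination of $Y$ and cylinders.
\item For $y=3$, take $\Delta_{\irr}$. A summand has $\mu^3$-degree zero, so it lies in the span of $\delta_{\irr}$ and the cylinder $\delta_1$. If it is effective, it is pulled back from an effective divisor on $\Mg2$. The effective cone of $\Mg2$ is generated by $\delta_{\irr}$ and $\delta_1$.
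\end{itemize}

Now let $m\ge3$, and use $\M12\times\M{m-1}1\to\M m1$. Let $E$ be a general fiber of $\M12\to\M11$. The effective cone of $\M12$ is generated by $E$ and the cylinder $\delta_1$. So $E$ is strongly extremal and spans $\nc_1/K$.

For $y=1$, apply Lemma \ref{lem:criterion} to $E\times\pt$. Condition (1) holds for $L$, since $L_M=0$. Condition (2) holds because $\pr_{M*}\gamma$ and $E$ have the same $\psi_1$-degree. For $2\le y\le3m-3$, apply Proposition \ref{prop:transfer} to $E\times Y$ or $\M12\times Y$, with $Y\subseteq\M{m-1}1$ given by induction. All these subvarieties are vertical, since the marking moves freely on its component.
\end{proof}

\section{Nef classes of codimension two}\label{sec:surf}

Label the markings of $\M13$ by $r,q,c$, and write $\delta_{ab}=\delta_{0,\{a,b\}}$. The classes $\delta_{rq},\delta_{rc},\delta_{qc},\lambda,\delta_1$ form a basis of $\nc^1(\M13)$, and $K$ is spanned by $\delta_1$. For odd $j\ge3$, let $D_j$ be the closure of the locus of smooth curves on which $2p_q+jp_c$ is linearly equivalent to $(j+2)p_r$. By \cite[Section 3]{CC14}, $D_j$ is irreducible, of class
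\begin{equation}\label{eq:D}
D_j=(j^2+2j+3)(\lambda+\delta_1)+2(j+2)\delta_{rq}+j(j+2)\delta_{rc}-2j\,\delta_{qc}.
\end{equation}
The divisors $\Delta_{rq},\Delta_{rc},\Delta_{qc}$ are disjoint copies of $\M12$, with normal class $-H$, on which $\lambda+\delta_1=H$. So $D_j$ restricts to them as $(j^2-1)H$, $3H$ and $((j+2)^2-1)H$. It follows that
\begin{equation}\label{eq:positive}
\delta_{ab}HD_j>0\quad\text{and}\quad\psi_aHD_j>0\qquad\text{for all distinct }a,b\in\{r,q,c\}.
\end{equation}
For the second inequality, note that $\psi_a\delta_{bb'}D_j>0$, where $b,b'$ are the other two markings, and apply Lemma \ref{lem:nef}.

\begin{lem}\label{lem:D}
$D_j$ is strongly extremal.
\end{lem}

\begin{proof}
Taking $p_r$ as the origin, a general point of $D_j$ is $(E;0,jx,-2x)$ with $(E;0,x)$ general in $\M12$. Put $E$ in a general pencil of plane cubics having $0$ and $x$ among its base points. We get a rational elliptic surface with irreducible fibers and disjoint sections $0$ and $x$. The height of a nonzero section $P$ is $2+2(P\cdot0)$ \cite{Shi90}, so $lx\cdot0=l^2-1$ for $l\ne0$. As $j$ is odd, the sections $0,jx,-2x$ have no common point.

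These sections define a curve $\Gamma\subset D_j$ through a general point. Its degrees against $\delta_{rq},\delta_{rc},\delta_{qc},\lambda,\delta_1$ are $j^2-1$, $3$, $(j+2)^2-1$, $1$, $0$. By \eqref{eq:D}, $\Gamma D_j=-1$. Also $\Gamma$ vanishes on $K$ and is nonnegative on every other prime divisor.

Let $D_j\equiv\alpha+\beta$ with $\alpha,\beta$ pseudo-effective. Split $\alpha=aD_j+\alpha_0$ and $\beta=bD_j+\beta_0$, with $\Gamma\alpha_0,\Gamma\beta_0\ge0$, and with $\alpha_0$ effective if $\alpha$ is. Intersecting with $\Gamma$ gives $a+b\ge1$. Intersecting with $H^2$ then gives $H^2\alpha_0=0$. Now apply Lemma \ref{lem:tails}(3).
\end{proof}

We treat two situations together.
\begin{itemize}
\item $M=\M13$, $S_j=D_j$, and $\phi=\delta_{rc}+\delta_{qc}$.
\item $M=\M22$ with markings $r,q$, $S_j=D_j\times\pt$ is obtained by attaching a fixed elliptic tail at $c$, and $\phi=\delta_{1,\{q\}}$.
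\end{itemize}
In both, put $L_M=H-\psi_q$ and
\[ \xi_s=s(\psi_r^2-\psi_r\phi)+s^2(\psi_r^2+\psi_r\phi+\phi^2),\qquad \nu_s=L_M^2+\xi_s+\mu H . \]
We call $L_M^2,\ \psi_r^2,\ \psi_r\phi,\ \phi^2$ the \textbf{test classes}.

\begin{lem}\label{lem:seed}
We have $24\,\nu_sS_j=(2-js)^2$. Moreover, for $s=2/j$:
\begin{enumerate}
\item $\nu_s$ is nef;
\item if $\alpha$ is pseudo-effective, $\nu_s\alpha=0$, and $\alpha$ agrees with $S_j$ on the test classes, then $\alpha\equiv S_j+\rho$ with $\rho$ pseudo-effective;
\item $S_j$ is strongly extremal.
\end{enumerate}
\end{lem}

\begin{proof}
First let $M=\M13$, where $\mu=0$. The intersection numbers, multiplied by $24$, are
\[
\begin{array}{c|cccc}
 &\delta_{rq}&\delta_{rc}&\delta_{qc}&\lambda\\ \hline
L_M^2&1&0&1&0\\
\psi_r^2&0&0&1&1\\
\psi_r\phi&0&0&-1&1\\
\phi^2&0&1&1&-2\\ \hline
\nu_s&1&s^2&(1+s)^2&0
\end{array}
\]
Here $24L_M^2$ is the fiber of the map forgetting $q$, and $\psi_r^2\lambda=1/24$ by the string equation. The other entries are computed on the copies of $\M12$. All five classes vanish on $\delta_1$.

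The formula for $\nu_sS_j$ follows from \eqref{eq:D}. The first four rows are independent, so the test classes determine a class in $\nc_2/K$. This gives (2). For $s=2/j$, the last row shows that $24j^2\nu_s$ is the class of the curve
\[ x\mapsto(E;\ 0,\ v+jx,\ w-2x), \]
where $E$ is a fixed smooth elliptic curve and $v,w\in E$ are general. These curves sweep out a dense subset of $\M13$, which gives (1). Part (3) is Lemma \ref{lem:D}.

Now let $M=\M22$ and $s=2/j$, so that $0<s<1$. There are three types of surfaces $V$.

\emph{Type 1: $V\subseteq\Delta_1$.} On $\M11\times\M13$, the classes $L_M,\psi_r,\phi,\mu$ are the pullbacks of the classes with the same names on $\M13$. So $\nu_sV\ge0$ by the first case. This also gives the formula for $\nu_sS_j$, for every $s$.

\emph{Type 2: $V\subseteq\Delta_{1,\{q\}}=\M12\times\M12$.} Here $H=\psi_r+\psi_q=-\phi$, so
\[ \xi_s=s(2\psi_r^2+\psi_r\psi_q)+s^2(\psi_r^2+\psi_r\psi_q+\psi_q^2). \]
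Hence $\nu_sV\ge\frac12s^2H^2V$.

\emph{Type 3: all other $V$.} On $\M22$ we have $\phi^2=-\phi(\psi_r+\psi_q)$ and $\mu=2\lambda+2\delta_1+2\phi$. The classes $\phi V$ and $\delta_1V$ are effective, and $H-\psi_r$ and $H-\psi_q$ are nef. Therefore $\phi(\psi_r+\psi_q)V\le2\phi HV\le\mu HV$. Since $\xi_s=(s+s^2)\psi_r^2-\phi(s\psi_r+s^2\psi_q)$, we get
\[ \nu_sV\ge L_M^2V+s\,\psi_r^2V+(1-s)\mu HV . \]

This proves (1). Now let $\alpha$ be pseudo-effective with $\nu_s\alpha=0$, and split it by type. The part of type 2 vanishes modulo $K$. On the part of type 3, the classes $L_M^2$, $\psi_r^2$ and $\mu H$ vanish. So do $\phi\psi_r$ and $\phi\psi_q$, whose degrees lie between $0$ and that of $\mu H$. Thus
\[ \alpha\equiv\alpha'\times\pt+\alpha'', \]
where $\alpha'\in\pEff_2(\M13)$, and $\alpha''$ is pseudo-effective and vanishes on the test classes. In (2), the first case gives $\alpha'\equiv D_j$, as required.

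For (3), let $S_j\equiv\alpha+\beta$ and decompose both classes in this way. Then $\alpha'+\beta'\equiv D_j$, and comparing $H$-degrees gives $\alpha''\equiv0$. So (a) follows from Lemma \ref{lem:D}. If $\alpha$ is a positive multiple of a surface with constant tails, that surface has type 1, since otherwise we could take $\alpha'=0$ and get $\alpha\equiv0$. Then $\alpha$ is $\alpha'\times\pt$ plus a nonnegative combination of cylinders, with $\alpha'$ effective. So (b) also follows from Lemma \ref{lem:D}.
\end{proof}

We now attach a fixed tail of genus $m$ at $q$. In the notation of Section \ref{sec:clutch}, either $M=\M13$ and $X=\M g2$ with $g\ge3$, or $M=\M22$ and $X=\M g1$ with $g\ge5$.

\begin{prop}\label{prop:surfaces}
For all large odd $j$, the surfaces $\iota(S_j\times\pt)$ are strongly extremal in $X$. They are pairwise non-proportional modulo $K$, and so are the $S_j$. Neither $\psEff_2(M)$ nor $\psEff_2(X)$ is polyhedral.
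\end{prop}

\begin{proof}
The classes $\psi_r$ and $\phi$, pulled back from $M$ to $W$, are restrictions of ps-divisors on $X$. For $\phi$, take $\delta_{0,\{r,c\}}+\delta_{1,\{r\}}$ on $\M g2$, and $\delta_{g-1}$ on $\M g1$. This defines $\xi_s$ on $X$. Put $\tilde\nu_s=L^2+\xi_s+\mu H$. Then
\begin{equation}\label{eq:nu}
\iota^*\tilde\nu_s=\pr_M^*\nu_s+2L_ML_N+L_N^2+\mu_MH_N+\mu_NH .
\end{equation}
For $s=2/j$, each term on the right is nef. For a surface $V\not\subseteq W$, we have $L^2V\ge H^2V$. By Lemma \ref{lem:nef}, $|\xi_sV|\le CsH^2V$ with $C$ independent of $V$ and of $s\in(0,1)$. So $\tilde\nu_{2/j}$ is confining for large $j$, and it vanishes on $\iota(S_j\times\pt)$.

Let $\gamma$ be pseudo-effective with $\iota_*\gamma\equiv\iota_*(S_j\times\pt)$. Each term of \eqref{eq:nu} vanishes on $\gamma$. In particular $\nu_s\,\pr_{M*}\gamma=0$ and $L_M^2\gamma=L^2\iota_*\gamma$. Hence $\pr_{M*}\gamma$ agrees with $S_j$ on all four test classes. By Lemma \ref{lem:seed}(2), condition (2) of Lemma \ref{lem:criterion} holds with $y=0$. That lemma and \eqref{eq:positive} give strong extremality.

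The polynomials $\nu_sS_j=\tilde\nu_s\,\iota_*(S_j\times\pt)=(2-js)^2/24$ in $s$ are pairwise non-proportional, so the surfaces are too. Finally, suppose $\psEff_2(X)$ has finitely many generators, and express $\iota(S_j\times\pt)$ in terms of them. For each large odd $j$, we find a generator $\alpha$ such that the polynomial $s\mapsto\tilde\nu_s\alpha$ is nonzero and vanishes at $2/j$. Finitely many nonzero polynomials cannot have infinitely many roots. The same argument applies to $M$.
\end{proof}

We also need Mullane's theorem \cite{Mul21} for $\M22$ modulo $\delta_1$.

\begin{lem}\label{lem:divisors}
$\psEff_4(\M22)$ is not polyhedral.
\end{lem}

\begin{proof}
Let $C\times C$ be a very general fiber of $\M22\to\Mg2$. The restriction $\nc^1(\M22)\to\nc^1(C\times C)$ is surjective, kills $K=\mathbb R\delta_1$, and preserves pseudo-effectivity. A rational class with big restriction becomes effective after adding the pullback of a sufficiently ample class on $\Mg2$. So the image of $\psEff_4(\M22)$ is dense in $\pEff^1(C\times C)$. The latter cone is not polyhedral, since its dual is not \cite[Theorem 1.1]{Rab19}.
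\end{proof}

\section{Extremal effective cycles on \texorpdfstring{$\M gn$}{Mgn}}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:1}(1)]
Let $d=3g-3+n-k$. Call $(g,n,d)$ \textbf{good} if $\M gn$ contains infinitely many strongly extremal subvarieties of dimension $d$ that are pairwise non-proportional modulo $K$. In that case, by Lemma \ref{lem:elliptic}, both $\Eff_d(\M gn)$ and $\Eff_{d+1}(\M{g+1}{n-1})$ have infinitely many extremal rays.

\textbf{Step 1: good triples.} By Section \ref{sec:surf}, $(1,3,2)$ and $(2,2,2)$ are good. By \eqref{eq:positive}, Proposition \ref{prop:transfer} applies to $B=S_j$. Take for $Y$ the subvarieties of Lemma \ref{lem:Y}, and use Proposition \ref{prop:section} for non-proportionality. Together with Proposition \ref{prop:surfaces}, this gives the good triples
\[ (g,2,d)\quad(g\ge3,\ 2\le d\le3g-3),\qquad (g,1,d)\quad(g\ge5,\ 2\le d\le3g-6). \]
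In particular, the six-dimensional subvarieties $D_j\times\M21$ of $\M32$, with markings $r,c$, are strongly extremal. The class $\delta_{1,\{c\}}$ restricts to $\delta_{rq}$ on $\M13\times\M21$. So by \eqref{eq:positive}, Proposition \ref{prop:transfer} applies to them, with $c$ as the attaching point and $Y=\M{g-3}1$. Hence $(g,1,3g-5)$ is good for $g\ge7$.

\textbf{Step 2: $n\le2$.} For $n=2$, the only case not yet covered is $g=2$, $d=3$, which follows from the good triple $(1,3,2)$. For $n=1$, it remains to treat $d=3g-5$, which follows from $(g-1,2,3g-6)$. For $n=0$, use $(g-1,1,d-1)$. This triple is good for $3\le d\le3g-8$ if $g\ge6$, and for $d=3g-7$ if $g\ge8$.

\textbf{Step 3: $n\ge3$.} The extremal cycles found on $\M g2$ have all dimensions $2\le d_0\le3g-3$, and $\psi_r$ is nonzero on them by \eqref{eq:positive}. We apply Lemma \ref{lem:points}(2). Attaching a fixed rational curve at $r$ gives dimension $d_0$ on $\M gn$. For $3\le l\le n-1$, attach $\M0{l+1}$ at $r$ instead. The new markings have nonzero $\psi$ classes, so if $l<n-1$ we can then attach a fixed rational curve at one of them. This gives dimension $d_0+l-2$ on $\M gn$. All $d\ge2$ with $k\ge3$ are now covered. The case $k=2$ is \cite[Theorem 1.1(1)]{Cho26} for $g\ge3$, and is proved in \cite{CC15} for $g=2$.
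\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(2)]
Apply Proposition \ref{prop:section}, with $Y$ from Lemma \ref{lem:Y}, to the non-polyhedral cones $\psEff_2(\M13)$, $\psEff_2(\M22)$ and $\psEff_4(\M22)$. Together with Proposition \ref{prop:surfaces}, this shows that the following cones are not polyhedral:
\[ \psEff_d(\M g2)\quad(g\ge3,\ 2\le d\le3g-3),\qquad \psEff_d(\M g1)\quad(g\ge5,\ 2\le d\le3g-4). \]
The corresponding cones $\pEff_d$ map onto these, so they are not polyhedral either. The same holds for $\pEff_2(\M22)$. Lemma \ref{lem:elliptic}(3) gives $\pEff_3(\M22)$, and also $\pEff_d(\Mg g)$ for $g\ge6$ and $3\le d\le3g-6$. This proves the cases $n\le2$. The cases $n\ge3$ follow by Lemma \ref{lem:points}(1).
\end{proof}

The next proof uses the Torelli map as in \cite{CC15}, and the degeneration of symmetric squares due to Ciliberto and Kouvidakis \cite{CK99}. We need Nagata's inequality in the following form \cite{OAI26}: for $h\ge10$, the multiplicities of a plane curve of degree $a>0$ at $h$ very general points have sum less than $a\sqrt h$.

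\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $h=g-1\ge10$, and let $C$ be a general curve of genus $h$. On the symmetric square $C^{(2)}$, let $x$ be the class of the pairs containing a fixed point, and let $z$ be half the diagonal minus $x$. Then $x^2=1$, $xz=0$ and $z^2=-h$. On the fiber $C\times C$ of $\M h2\to\Mg h$, the pullbacks of $x$ and $z$ span the same plane as $\psi_1+\psi_2$ and the diagonal $\delta_{0,\{1,2\}}$.

For a divisor $B$ on $\M h2$, let $B_C$ be the pushforward of $B|_{C\times C}$ to $C^{(2)}$. Let $\Sigma\subset\mathbb R^2$ be the image of $\Eff^1(\M h2)$ under $B\mapsto(xB_C,zB_C)$.

\textbf{Step 1: $\Sigma$ is not closed.} Let $a,b$ be rational with $0<b<a\sqrt h$. The class $ax-(b/h)z$ has positive square and positive $x$-degree, so it is big. Its pullback to $C\times C$ extends to $\M h2$, and becomes effective after adding the pullback of an ample class on $\Mg h$. So $(a,b)\in\Sigma$, and $(1,\sqrt h)$ lies in the closure of $\Sigma$.

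Conversely, let $B$ be effective, with image $(a,b)$ and $b>0$. Degenerate $C$ to the curve $C_0$ obtained by identifying $h$ very general pairs of points of $\mathbb P^1$. These pairs are very general points of $\mathrm{Sym}^2\,\mathbb P^1=\mathbb P^2$. The blow-up $P$ of these points maps onto $\mathrm{Hilb}^2(C_0)$, and its exceptional curves $E_i$ parametrize the length two subschemes at the nodes.

After a base change, $x$ and $z$ extend to line bundles on the relative Hilbert scheme, using a section through the smooth locus and the discriminant. The class $x$ pulls back to the class of a line on $P$. The discriminant pulls back to a conic plus $2\sum E_i$, so $z$ pulls back to $\sum E_i$. The flat limit of $B_C$ therefore lifts to an effective real divisor on $P$ of degree $a$, whose intersection with $\sum E_i$ is $b$. Components $E_i$ contribute negatively to $b$. Applying Nagata's inequality to the other components gives $b<a\sqrt h$. So $(1,\sqrt h)\notin\Sigma$.

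\textbf{Step 2: $\Sigma$ is a linear image of a face of $\Eff^2(\Mg g)$.} Let $\mathcal F$ be the face on which $\lambda^{3g-5}$ vanishes, and let $\chi:\M h2\to\Mg g$ be the gluing map. Since $\chi^*\lambda$ is pulled back from $\Mg h$, which has dimension $3g-6$, the face $\mathcal F$ contains $\chi_*\Eff^1(\M h2)$.

Consider the surface classes $Q_1=\chi_*(C\times C)$ and $Q_2=t(C)$, where $C\subset\M h1$ is a fiber. Each curve in $Q_1$ has exactly one non-separating node. The preimage of $Q_2$ under $\chi$ is the diagonal of $C\times C$. So, up to nonzero constants independent of $B$,
\[ Q_1\cdot\chi_*B=(\psi_1+\psi_2)\cdot B|_{C\times C},\qquad Q_2\cdot\chi_*B=\delta_{0,\{1,2\}}\cdot B|_{C\times C}. \]
Thus $(Q_1,Q_2)$ maps $\chi_*\Eff^1(\M h2)$ onto a cone linearly isomorphic to $\Sigma$.

We claim that $\mathcal F$ has the same image. Let $V$ be a subvariety with class in $\mathcal F$. By the Torelli theorem, $\lambda$ is big on every subvariety meeting $\mathrm M_g$, so $V$ lies in a boundary divisor. If $V\subset\Delta_{\irr}$, there is nothing to prove. If $V\subset\Delta_i$ with $2\le i\le g/2$, then $V$ is disjoint from $Q_1$ and $Q_2$. If $V\subset\Delta_1$, then
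\[ V=c\,\tau_*(\pt\times\M h1)+t(B'), \]
with $c\ge0$ and $B'$ an effective divisor on $\M h1$. Taking the point to be the nodal curve shows that the first term lies in $\chi_*\Eff^1(\M h2)$. Since $V\in\mathcal F$, we have $\lambda^{3h-3}B'=0$, so no component of $B'$ dominates $\Mg h$. Hence $t(B')$ is disjoint from $Q_1$ and $Q_2$ for general $C$. This proves the claim.

If $\Eff^2(\Mg g)$ were polyhedral, then $\Sigma$ would be polyhedral by Step 2, and hence closed. This contradicts Step 1.
\end{proof}

\end{document}
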